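\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\def\G{{\mathbb G}}
\def\F{{\mathcal F}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\coh}{\operatorname{co}}

\title[Flows preserving h-convexity]{Curvature flows that preserve horizontal convexity in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which curvature flows preserve horizontal convexity (h-convexity for short) in a nonabelian Carnot group. Among the speeds that are monotone and homogeneous of degree one in the horizontal principal curvatures, they are exactly those that vanish on the boundary of the positive cone. In particular, the horizontal mean curvature flow preserves the h-convexity of every bounded open set in the first Heisenberg group, while in each higher Heisenberg group it destroys the h-convexity of some ellipsoid. The results hold for every continuous viscosity solution, and no comparison principle is assumed. The main step is a maximum principle along horizontal lines that remains valid at characteristic points. In groups of rank two it yields a Sturm theorem for the flow and a bound on the perimeter. We also show that the quantitative inclusion principle for h-convex hulls fails for the left invariant metric.
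\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background and motivation}
Convex sets in the Euclidean space stay convex under the mean curvature flow. This fact underlies the theorems of Huisken \cite{Hu} and Gage and Hamilton \cite{GH}. It holds for level set solutions \cite{ES, GGIS}, and it extends to a large class of nonlinear speeds \cite{AMZ}. Our aim is to find out what remains of it in sub-Riemannian geometry.

Let $\G$ be a Carnot group of rank $m\geq 2$, that is, with first layer of dimension $m$. The main examples are the Heisenberg groups $\H^n$, for which $m=2n$. Following \cite{DGN}, a set is called \emph{h-convex} if it contains every horizontal segment whose endpoints it contains. A function is \emph{h-quasiconvex} if its sublevel sets are h-convex. These notions are weak. An h-convex set need not be connected, and it need not be an intersection of half-spaces. Moreover, h-convexity is invariant under left translations only, whereas a diffusion along left invariant fields averages right translates. For these reasons the Euclidean proofs of convexity preservation do not carry over.

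Kijowski, Liu and Zhou \cite{KLZ} developed a PDE approach to h-quasiconvex envelopes and h-convex hulls in $\H=\H^1$. They proved a quantitative inclusion principle for hulls in the right invariant metric and asked whether it holds in the left invariant one. They linked that question to the preservation of h-convexity by evolution equations, for which partial results are given in \cite{LMZ, LZ}. The basic geometric evolution in this setting is the horizontal mean curvature flow
\begin{equation}\label{hmcf}
u_t=|\nabla_H u|\operatorname{div}_H\left(\frac{\nabla_H u}{|\nabla_H u|}\right).
\end{equation}
We refer to \cite{CC, FLM, BC} for existence and uniqueness results, and to \cite{BFF, CNP} for recent work on mean convex flows and minimizing movements.

The closest result to ours is due to Kijowski, Liu, Zhang and Zhou \cite{KLZZ}. Assuming a comparison principle, they showed that \eqref{hmcf} preserves h-quasiconvexity in $\H$ when the initial value is a truncation of a uniformly h-quasiconvex function with controlled growth, or a limit of such data. They constructed such data for star-shaped sets that satisfy a uniform h-convexity condition, and for certain rotationally symmetric sets. The case of a general h-convex set was left open. We know of no earlier result on this question in $\H^n$ with $n\geq 2$.

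\subsection{Main results}
We treat a general class of flows. A \emph{speed} is a function $F:\R^{m-1}\to\R$ that is continuous, symmetric, nondecreasing in each variable and positively homogeneous of degree one. For $\xi\in\R^m\setminus\{0\}$ and a symmetric $m\times m$ matrix $A$, set
\[
\F(\xi,A)=F(\kappa_1,\ldots,\kappa_{m-1}),
\]
where $\kappa_1\leq\dots\leq\kappa_{m-1}$ are the eigenvalues of the quadratic form $A$ restricted to $\xi^\perp$. The equation
\begin{equation}\label{flow}
u_t=\F(\nabla_H u,\nabla_H^2u)\quad\text{in $\G\times(0,\infty)$}
\end{equation}
moves each level set of $u$ with inward horizontal normal velocity equal to $F$ of its horizontal principal curvatures. The choice $F=\kappa_1+\dots+\kappa_{m-1}$ gives \eqref{hmcf}. If $u$ is a continuous viscosity solution that tends to a positive constant at infinity (Definition \ref{def sol}), we call the family
\[
E_t=\{p\in\G: u(p,t)<0\},\quad t\geq0,
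\]
an \emph{$F$-flow} of $E_0$. Every bounded open set has an $F$-flow; see Proposition \ref{prop exist}.

Every speed satisfies $F(0,1,\ldots,1)\geq F(0)=0$. Equality holds exactly when $F$ vanishes on the boundary of the positive cone. For $m=2$ the expression $F(0,1,\ldots,1)$ means $F(0)$, so equality is automatic. Our main theorem says that this single number decides the question.

\begin{thm}[Flows preserving h-convexity]\label{thm main}
Let $\G$ be a Carnot group and $F$ a speed.
\begin{enumerate}
\item[(i)] Suppose that $F(0,1,\ldots,1)=0$. If $E_0$ is a bounded open h-convex set, then for every $F$-flow of $E_0$ the sets $E_t$ are h-convex and nonincreasing in $t$. If $u$ is a solution of \eqref{flow} and $u(\cdot,0)$ is h-quasiconvex, then $u(\cdot,t)$ is h-quasiconvex for all $t\geq0$.
\item[(ii)] Suppose that $F(0,1,\ldots,1)>0$ and $\G$ is not abelian. Then there exist a bounded open h-convex set $E_0$ with smooth boundary and a time $t_0>0$ such that, for every $F$-flow of $E_0$, the set $E_{t_0}$ fails to be h-convex. The set $E_0$ is uniformly convex in exponential coordinates, and it is an ellipsoid if $\G$ has step two.
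\end{enumerate}
\end{thm}

Part (i) covers the least principal curvature and the root $(\kappa_1^+\cdots\kappa_{m-1}^+)^{1/(m-1)}$ of the Gauss curvature in every group. For the mean curvature we have $F(0,1,\ldots,1)=m-2$. Together with the classical Euclidean result \cite{ES, GGIS}, this gives a complete answer for \eqref{hmcf}.

\begin{cor}[Horizontal mean curvature flow]\label{cor hmcf}
The horizontal mean curvature flow preserves the h-convexity of bounded open sets if and only if $\G$ is abelian or has rank two. In particular, it does so in $\H^n$ if and only if $n=1$.
\end{cor}

In rank two we prove more. A set is h-convex exactly when it meets each horizontal line in at most one interval, and it turns out that the number of such intervals never increases, whatever the initial set.

\begin{thm}[Sturm property]\label{thm sturm}
Let $m=2$ and let $\{E_t\}$ be an $F$-flow of a bounded open set. For every horizontal line $\ell$, the number of connected components of $E_t\cap\ell$ is nonincreasing in $t$. If $\partial E_0$ is of class $C^1$, then the horizontal perimeter satisfies $P_H(E_t)\leq P_H(E_0)$ for all $t\geq0$.
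\end{thm}

The formal reason is simple. If $m=2$ and $u$ is a smooth solution of \eqref{hmcf} with $\nabla_Hu\neq0$, then the restriction $U(s,t)$ of $u$ to a horizontal line satisfies $U_t=U_{ss}$ wherever $U_s=0$. The classical argument for one-dimensional parabolic equations \cite{Ma, An} then applies.

The difficulty lies at characteristic points. To restrict a viscosity inequality to a line, one tests with functions that concentrate around it, as in \cite{BGJ, KLZ, KLZZ}. The horizontal gradient of such a function may vanish on a whole hypersurface, where the viscosity inequality is too weak to use. This obstruction is real: \cite{KLZZ} contains a function on $\H$ whose curvature operator is positive in the usual relaxed sense but which is not h-quasiconvex. In Lemma \ref{lem barrier} we overcome it by a uniformly small perturbation of the test function, which turns the horizontal normal logarithmically slowly. This yields a maximum principle along every horizontal line (Theorem \ref{thm line}). In higher rank we do not have a matching minimum principle. We replace it by the fact that no flow leaves the h-convex hull of its initial set (Proposition \ref{prop hull}).

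Part (ii) of Theorem \ref{thm main} rests on a noncommutative effect. The horizontal normal of a convex hypersurface can turn along a horizontal line contained in it. The speed can then be largest in the middle of the line, and a dent forms. A related example answers the question from \cite{KLZ} mentioned above. Let $d_H$ be the left invariant Kor\'anyi metric on $\H$ and let $\coh$ denote the h-convex hull.

\begin{prop}[No left invariant inclusion principle]\label{prop incl}
There are bounded open sets $D\subset E$ in $\H$ such that
\[
\inf\{d_H(p,q): p\in\coh(D),\ q\notin\coh(E)\}<\inf\{d_H(p,q): p\in D,\ q\notin E\}.
\]
\end{prop}

We do not address the uniqueness of solutions, which is not needed for any of these statements. Nor do we study the shape of the flow at extinction, for which a conjecture is made in \cite{BFF}.

\subsection{Notations}
We identify $\G$ with its Lie algebra $V_1\oplus V_2\oplus\cdots$ through the exponential map, and fix an inner product for which the layers are orthogonal. Thus $|p|$ is a Euclidean norm, and $B_r=\{|p|<r\}$. The dilations are denoted by $\delta_r$. An orthonormal basis $e_1,\ldots,e_m$ identifies $V_1$ with $\R^m$; equation \eqref{flow} does not depend on its choice. The first layer component of $p$ is $p_h=(x_1,\ldots,x_m)$.

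Horizontal lines are the curves $s\mapsto p\cdot sa$ with $a\in V_1\setminus\{0\}$. We write $X_a\varphi(p)=\frac{d}{ds}\varphi(p\cdot sa)|_{s=0}$ and $X_i=X_{e_i}$. The horizontal gradient and the symmetrized horizontal Hessian are given by
\[
\la\nabla_H\varphi,a\ra=X_a\varphi,\qquad \la\nabla_H^2\varphi\,a,a\ra=X_a^2\varphi.
\]
A \emph{second layer coordinate} is a linear function $z$ on $\G$ that vanishes on $V_j$ for all $j\neq2$. With $\omega(a,b)=z([a,b])$, it satisfies
\begin{equation}\label{bch}
z(p\cdot a)=z(p)+\tfrac12\omega(p_h,a)\quad\text{for $p\in\G$, $a\in V_1$}.
\end{equation}
Hence $\nabla_H^2z=0$. Also, $\omega\neq0$ on $V_1\times V_1$ whenever $z\neq0$, because $V_2=[V_1,V_1]$.

Section \ref{sec:prelim} collects basic facts on h-convex sets and viscosity solutions. Section \ref{sec:line} contains the maximum principle on lines and the proof of Theorem \ref{thm sturm}. The two parts of Theorem \ref{thm main} are proved in Sections \ref{sec:preserve} and \ref{sec:loss}, and Proposition \ref{prop incl} at the end of Section \ref{sec:loss}.

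\section{H-convex sets and curvature flows}\label{sec:prelim}

\subsection{H-convex sets}
Left translates and intersections of h-convex sets are h-convex. So is the interior of an h-convex set $E$: if a horizontal segment has its endpoints in the interior of $E$, then all its small left translates lie in $E$. It follows that the h-convex hull of an open set is open.

The next lemma is a variant of the metric-based h-quasiconvex function of \cite{KLZ}.

\begin{lem}[A semiconvex defining function]\label{lem defining}
Let $\Omega\neq\G$ be open and h-convex, and let $M>0$. Then
\[
f(q)=-M\min\{|g|^2: g\cdot q\notin\Omega\}
\]
is h-quasiconvex and locally semiconvex in the Euclidean sense. Moreover, $f<0$ in $\Omega$ and $f=0$ outside $\Omega$.
\end{lem}
\begin{proof}
For $r\geq0$, the set $\{f<-Mr^2\}=\bigcap_{|g|\leq r}g^{-1}\cdot\Omega$ is h-convex. Also, $f(q)$ is the maximum of the smooth functions $-M|p\cdot q^{-1}|^2$ over $p\notin\Omega$, and the maximizers stay bounded when $q$ does. This gives the semiconvexity.
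\end{proof}

\subsection{Definition and existence of solutions}
The semicontinuous envelopes $\F^*$ and $\F_*$ agree with $\F$ for $\xi\neq0$, and
\[
\F^*(0,A)=\max_{|\nu|=1}\F(\nu,A),\qquad \F_*(0,A)=\min_{|\nu|=1}\F(\nu,A).
\]
For a smooth $\varphi$ we abbreviate $\F^*[\varphi]=\F^*(\nabla_H\varphi,\nabla_H^2\varphi)$, and similarly for $\F_*$ and $\F$.

\begin{defi}[Solutions]\label{def sol}
A continuous function $u$ is a subsolution (resp., supersolution) of \eqref{flow} if $\varphi_t\leq\F^*[\varphi]$ (resp., $\varphi_t\geq\F_*[\varphi]$) holds at every local maximum (resp., minimum) point of $u-\varphi$, for every smooth $\varphi$. A \emph{solution} is a function $u\in C(\G\times[0,\infty))$ that is both a subsolution and a supersolution for $t>0$, and that tends to a constant $K>0$ as $|p|\to\infty$, uniformly for bounded $t$.
\end{defi}

These inequalities are invariant under left translations and under the scaling $u\mapsto r^{-2}u(\delta_rp,r^2t)$. They are also stable under locally uniform convergence. For \eqref{hmcf} the existence of solutions goes back to \cite{CC}. We include the standard argument for general $F$, so that Theorem \ref{thm main} is not vacuous.

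\begin{prop}[Existence of solutions]\label{prop exist}
If $u_0\in C(\G)$ equals $K>0$ outside a compact set, then \eqref{flow} has a solution with $u(\cdot,0)=u_0$.
\end{prop}
\begin{proof}
Take $c$ with $|F(\kappa)|\leq c|\kappa|$. For $j>c$, the function $F_j(\kappa)=\inf_h\{F(\kappa+h)+j|h|\}$ is a Lipschitz speed with the same bound, and $F_j\to F$ locally uniformly. Let $\F_j(\xi,A)$ be the average, over $|\zeta-\xi|<1/j$, of $F_j$ evaluated at the eigenvalues of $A$ on $\zeta^\perp$. Then $\F_j$ is continuous and $|\F_j(\xi,A)|\leq c|A|$. It is nondecreasing and Lipschitz in $A$, uniformly in $\xi$.

The equation $u_t=\F_j[u]$ satisfies the comparison principle for bounded semicontinuous sub- and supersolutions that tend to ordered constants at infinity. To see this, double the variables with the penalty $M|p\cdot q^{-1}|^2$, which is constant along $s\mapsto(p\cdot sa,q\cdot sa)$. The theorem of sums \cite[Theorem 8.3]{CIL} gives jets with equal horizontal gradients and with horizontal Hessians $A\leq B+\vep I$, where $\vep>0$ is arbitrary. The Lipschitz bound in $A$ then concludes the usual proof.

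For smooth $f\geq u_0$ that is constant outside a compact set, $f+ct\sup|\nabla_H^2f|$ is a supersolution for every $j$. The infimum of these functions tends uniformly to $u_0$ as $t\to0$. It also tends to $K$ at infinity, uniformly for bounded $t$: take $f=K+\sup|u_0-K|\,\chi\circ\delta_{1/R}$, with $\chi$ a cutoff function and $R$ large. Lower barriers are obtained in the same way. Perron's method gives continuous solutions $u_j$ between these barriers, and comparison gives
\[
|u_j(g\cdot p,t+h)-u_j(p,t)|\leq\sup_q|u_j(g\cdot q,h)-u_0(q)|.
\]
Hence a subsequence converges locally uniformly. If $(\xi_j,A_j)\to(\xi,A)$, then every limit point of $\F_j(\xi_j,A_j)$ lies between $\F_*(\xi,A)$ and $\F^*(\xi,A)$. Therefore the limit solves \eqref{flow}.
\end{proof}

\section{Maximum principle on horizontal lines}\label{sec:line}

\subsection{Removing characteristic points}
Suppose that $X_1\varphi\equiv0$. Where $\nabla_H\varphi\neq0$, the direction $e_1$ is tangent to the level set and flat, so $\kappa_1\leq0$. This information is lost where $\nabla_H\varphi=0$. For instance, $\varphi=z+xy/2$ in $\H$ has $\nabla_H\varphi=(0,x)$, and $\nabla_H^2\varphi$ has the eigenvalue $1/2$ on the plane $x=0$. The following lemma repairs this.

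\begin{lem}[Perturbation of test functions]\label{lem barrier}
Let $\varphi\in C^\infty(\G)$ satisfy $X_1\varphi\equiv0$, and let $W\subset\G$ be compact. There is a constant $C$ with the following property. For every $\delta\in(0,1)$ there exists $\psi\in C^\infty(\G)$ such that
\[
|\psi-\varphi|\leq\delta\quad\text{and}\quad\F^*[\psi]\leq F(C\delta,C,\ldots,C)\quad\text{in $W$}.
\]
\end{lem}
\begin{proof}
Let $\eta=(X_2\varphi,\ldots,X_m\varphi)$. For $a\in\R^m$ write $a'=(a_2,\ldots,a_m)$ and $Na=X_a\eta$. At each point, $N$ is a linear map from $\R^m$ to $\R^{m-1}$, and
\[
X_a\varphi=\la\eta,a'\ra,\qquad X_a^2\varphi=\la Na,a'\ra.
\]
Since $\int_0dr/r$ diverges, we can choose a smooth nonincreasing function $\sigma$ on $[0,\infty)$ such that
\[
\sigma=1/\delta\ \text{ near $0$},\qquad\sigma=0\ \text{ on $[\delta^2,\infty)$},\qquad r|\sigma'(r)|\leq\delta.
\]
Note that $r\sigma(r)\leq\delta$. Define
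\[
\psi=\varphi-\int_0^{|\eta|}r\sigma(r)\,dr.
\]
This function is smooth, because the integral equals $|\eta|^2/(2\delta)$ for small $|\eta|$. Also $|\psi-\varphi|\leq\delta^3$.

Set $La=a'-\sigma(|\eta|)Na$, which is again a linear map from $\R^m$ to $\R^{m-1}$. Direct differentiation gives
\begin{align}
X_a\psi&=\la\eta,La\ra,\label{first der}\\
X_a^2\psi&=\la Na,La\ra-\sigma'(|\eta|)\frac{\la\eta,Na\ra^2}{|\eta|}-\sigma(|\eta|)\la\eta,X_a^2\eta\ra,\nonumber
\end{align}
where the middle term is zero for small $|\eta|$. Hence, for $|a|=1$,
\begin{equation}\label{second der}
X_a^2\psi\leq\la Na,La\ra+C\delta\quad\text{in $W$}.
\end{equation}
Here and below $C$ depends only on $\varphi$ and $W$. Since $\la Na,La\ra\leq|Na|$, we get $\nabla_H^2\psi\leq CI$ in $W$.

Fix a point of $W$ and a unit vector $\nu$, parallel to $\nabla_H\psi$ if $\nabla_H\psi\neq0$ and arbitrary otherwise. By the monotonicity of $F$, it remains to find a unit vector $a\perp\nu$ with $X_a^2\psi\leq C\delta$. We discuss three cases.

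Case 1. Suppose that $\eta=0$. Then $\sigma(|\eta|)=1/\delta$, and every unit vector $a$ satisfies
\[
\la Na,La\ra\leq|Na|-|Na|^2/\delta\leq\delta/4.
\]
By \eqref{second der}, any unit vector $a\perp\nu$ will do.

Case 2. Suppose that $\eta\neq0$ and $\nabla_H\psi\neq0$. For dimensional reasons there is a unit vector $a$ with $La=0$. By \eqref{first der} it is orthogonal to $\nabla_H\psi$, and \eqref{second der} gives the desired bound.

Case 3. Suppose that $\eta\neq0$ and $\nabla_H\psi=0$. By \eqref{first der}, the range of $L$ lies in $\eta^\perp$, which has dimension $m-2$. Thus $\ker L$ has dimension at least two and contains a unit vector $a\perp\nu$. We conclude again by \eqref{second der}.
\end{proof}

\begin{thm}[Maximum principle on horizontal lines]\label{thm line}
Assume that $F(0,1,\ldots,1)=0$. Let $u\in C(\G\times[0,\infty))$ be a subsolution of \eqref{flow}, and set $U(s,t)=u(p_0\cdot se,t)$, where $p_0\in\G$ and $e\in V_1$ is a unit vector. If $0\leq t_1<t_2$ and $O\subset\R\times(t_1,t_2)$ is a bounded nonempty open set, then
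\begin{equation}\label{line mp}
\sup_OU\leq\sup\{U(s,t):(s,t)\in\partial O,\ t<t_2\}.
\end{equation}
\end{thm}
\begin{proof}
We may assume that $p_0=0$ and $e=e_1$. Let $n(p)=p\cdot(-x_1e_1)$, where $x_1=x_1(p)$. The map $p\mapsto(n(p),x_1)$ is a diffeomorphism from $\G$ onto $\{x_1=0\}\times\R$. We have $X_1n=0$, and $n$ vanishes exactly on our line.

Let $\Gamma$ be the closure of $\partial O\cap\{t<t_2\}$, and let $\mu$ be the right hand side of \eqref{line mp}. If \eqref{line mp} fails, there are $(s_0,t_0)\in O$ and $\vep\in(0,1)$ with
\[
U(s_0,t_0)-\frac{\vep}{t_2-t_0}>\mu+3\vep.
\]
Consider the compact sets
\[
D=\{(p,t):|n(p)|\leq1,\ (x_1,t)\in\overline O\},\qquad D'=\{(p,t)\in D:|n(p)|=1\text{ or }(x_1,t)\in\Gamma\}.
\]
Since $u\leq\mu$ on $D'\cap\{n=0\}$, we can fix $j$ so large that $\varphi=j|n|^2$ satisfies $u-\varphi\leq\mu+\vep$ on $D'$.

Apply Lemma \ref{lem barrier} to $\varphi$, with $\delta<\vep$ and with $W$ the projection of $D$ to $\G$. The function
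\[
u-\psi-\frac{\vep}{t_2-t}
\]
exceeds $\mu+2\vep$ at $(s_0e_1,t_0)$. It is less than $\mu+2\vep$ on $D'$, and it tends to $-\infty$ as $t\to t_2$. Hence it attains its maximum over $D$ at an interior point. The subsolution property at that point gives
\[
\vep/t_2^2\leq F(C\delta,C,\ldots,C),
\]
where $C$ does not depend on $\delta$. As $\delta\to0$, the right hand side tends to $CF(0,1,\ldots,1)=0$, which is a contradiction.
\end{proof}

\begin{rmk}
The proof only uses $u$ near the relevant part of the line, since the tube $|n|\leq1$ may be replaced by a thinner one. Let $F(0,1,\ldots,1)=0$, let $\Omega$ be open and h-convex, and let $f\in C(\Omega)$ satisfy $\F^*[f]\geq c$ in the viscosity sense for a constant $c>0$. Applying \eqref{line mp} to $f+ct$ on a rectangle and letting $t_2\to\infty$, we see that $f$ is h-quasiconvex. In particular, a continuous arrival time function of \eqref{hmcf} in an h-convex domain of $\H$, such as those in \cite{BFF}, has h-convex superlevel sets. The example in \cite{KLZZ} shows that $c$ cannot be replaced by mere positivity.
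\end{rmk}

\subsection{The Sturm property in rank two}
If $u$ is a supersolution, then $-u$ is a subsolution for the speed $-F(-\kappa)$. When $m=2$, Theorem \ref{thm line} applies to this speed as well. Thus $U$ also satisfies the minimum principle, and we can follow the classical lap number argument \cite{Ma}.

\begin{proof}[Proof of Theorem \ref{thm sturm}]
Let $U$ be the restriction of the solution to $\ell$, and fix $0\leq t_1<t_2$. We claim that if $\mu<0$ and $U(s,t_2)>\mu$, then $(s,t_2)$ is joined to $\R\times\{t_1\}$ by a path in $\R\times[t_1,t_2]$ along which $U>\mu$.

Let $O$ be the component of $\{U>\mu\}\cap(\R\times(t_1,t_2))$ that contains the points just below $(s,t_2)$. If $O$ is unbounded, it reaches the region of large $|s|$, where $U>0$, and there we can descend vertically. If $O$ is bounded, Theorem \ref{thm line} gives a point of $\partial O$ with $t<t_2$ and $U>\mu$. As $U=\mu$ at the points of $\partial O$ in the open strip, this point lies on $\R\times\{t_1\}$. A small open half-disk around it lies in $O$, and the claim follows. By the minimum principle, the claim also holds with $U<\mu$ in place of $U>\mu$; in that case $O$ is always bounded.

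Suppose that $E_{t_2}\cap\ell$ has at least $k$ components. Choose $a_1<b_1<\dots<b_{k-1}<a_k$ and $\mu<0$ with
\[
U(a_i,t_2)<\mu,\qquad U(b_i,t_2)\geq0.
\]
Join each $(a_i,t_2)$ to a point $(a_i',t_1)$ within $\{U<\mu\}$. Given $\mu'\in(\mu,0)$, join each $(b_i,t_2)$ to a point $(b_i',t_1)$ within $\{U>\mu'\}$. Paths of the first kind do not meet paths of the second kind, and two disjoint paths crossing a strip have their endpoints in the same order on both sides. Hence $a_1'<b_1'<\dots<b_{k-1}'<a_k'$. Letting $\mu'\to0$ with the $a_i'$ fixed, we see that $U(\cdot,t_1)$ has a nonnegative maximum on each interval $[a_i',a_{i+1}']$. Thus $E_{t_1}\cap\ell$ has at least $k$ components.

For the perimeter we use the Crofton formula of \cite{Mo}, in the following elementary form. For a unit vector $e\in V_1$, let $W_e=\{n\in\G:\la n_h,e\ra=0\}$. The map $(n,s)\mapsto n\cdot se$ is a measure preserving diffeomorphism from $W_e\times\R$ onto $\G$, and it turns $X_e$ into $\partial_s$. For a bounded open set $E$, let $N_E(n,e)$ be the number of components of $\{s:n\cdot se\in E\}$. By one-dimensional slicing, the total variation of $X_e\mathbf 1_E$ satisfies
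\[
|X_e\mathbf 1_E|(\G)\leq2\int_{W_e}N_E(n,e)\,dn.
\]
Equality holds if $\partial E$ is $C^1$, because almost every such line is then transversal to $\partial E$ by Sard's theorem. Finally, the horizontal perimeter $P_H(E)=|\nabla_H\mathbf 1_E|(\G)$ equals $\frac14\int_{S^1}|X_e\mathbf 1_E|(\G)\,de$. Since $N_{E_t}\leq N_{E_0}$, we obtain $P_H(E_t)\leq P_H(E_0)$.
\end{proof}

\section{The h-convexity preserving property}\label{sec:preserve}

Theorem \ref{thm sturm} already contains the preservation of h-convexity in rank two. In this section we treat arbitrary rank.

\subsection{Confinement in the h-convex hull}
We shall compare solutions with the function of Lemma \ref{lem defining}. Its blow-ups at a characteristic point of contact are controlled by the following lemma.

\begin{lem}[Blow-ups at characteristic points]\label{lem blowup}
Let $z$ be a second layer coordinate, and let $Q\in C(\R^m)$ satisfy $|Q(x)|\leq C|x|^2$. If $z(q)+Q(q_h)$ is h-quasiconvex in $\G$, then $Q\geq0$ on a half-space $\{\la x,\nu\ra\geq0\}$ with $|\nu|=1$.
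\end{lem}
\begin{proof}
Let $x,y\in V_1$ and $\tau\in[0,1]$. By \eqref{bch}, h-quasiconvexity along the segment $\tau\mapsto x\cdot\tau(y-x)$ gives
\begin{equation}\label{qc}
Q((1-\tau)x+\tau y)+\frac\tau2\omega(x,y)\leq\max\Big\{Q(x),\ Q(y)+\frac12\omega(x,y)\Big\}.
\end{equation}
If $\omega=0$, then $\{Q<0\}$ is an open convex set that does not contain the origin, and the conclusion follows.

If $\omega\neq0$, we show that $Q\geq0$ everywhere. Otherwise there is $y_0$ with $Q(y_0)<0$, and by continuity we may assume that $\omega(y_0,\cdot)\neq0$. Take a plane $\Pi\ni y_0$ on which $\omega\neq0$. Identify it linearly with $\mathbb C$ in such a way that $\omega(iy,y)=|y|^2$ for all $y\in\Pi$. In this new norm we still have $|Q(y)|\leq C|y|^2$ on $\Pi$, with another constant $C>0$. Fix an integer $k\geq3$ with $\beta:=\tan(\pi/k)<1/(2C)$.

Let $y\in\Pi$ satisfy $Q(y)<0$. We use \eqref{qc} with $x=\vep iy$ and $\tau=\vep/(\vep+\beta)$. For small $\vep>0$, the right hand side is at most $C\vep^2|y|^2$, and $\tau>2C\vep$. Hence
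\[
Q\big((\tau+i(1-\tau)\vep)y\big)\leq\Big(C\vep^2-\frac{\tau\vep}2\Big)|y|^2<0.
\]
The number $\tau+i(1-\tau)\vep$ has argument $\pi/k$. So $Q$ takes a negative value on the ray obtained by turning $y$ through the angle $\pi/k$. Starting from $y_0$ and repeating this $k$ times, we find $\rho>0$ with $Q(-\rho y_0)<0$. Now \eqref{qc} with $x=-\rho y_0$ and $y=y_0$ gives $Q(0)<0$, a contradiction.
\end{proof}

The next result holds for every speed, including those that do not preserve h-convexity.

\begin{prop}[Confinement]\label{prop hull}
Let $u$ be a solution of \eqref{flow} with limit $K$ at infinity, and let $\mu<K$. If an open h-convex set $\Omega$ contains $\{u(\cdot,t_1)<\mu\}$, then it contains $\{u(\cdot,t)<\mu\}$ for all $t\geq t_1$.
\end{prop}
\begin{proof}
We may take $t_1=0$. Suppose by contradiction that $u(\bar q,\bar t)<\mu$ with $\bar q\notin\Omega$. Subtracting a constant from $u$ and $\mu$, we may assume that $u(\bar q,\bar t)<0<\mu$.

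Step 1. We produce a point of contact. The set $\{u(\cdot,0)\leq\mu/2\}$ is a compact subset of $\Omega$. Hence, for $M$ large, the function $f$ of Lemma \ref{lem defining} satisfies $f\leq u(\cdot,0)-\mu/2$ in $\G$. Fix $T>\bar t$ and consider the inf-convolution
\[
v(q,t)=\min\Big\{u(g\cdot q,s)+\frac{|g|^2+|t-s|^2}{\vep}:\ g\in\G,\ 0\leq s\leq T+1\Big\}.
\]
It is locally semiconcave in $(q,t)$, as one sees by substituting $p=g\cdot q$. It converges to $u$ uniformly in $\G\times[0,T]$ as $\vep\to0$. By left invariance it is a supersolution for $C\sqrt\vep<t<T$.

For small $\vep,\theta>0$, the function
\[
f(q)-v(q,t)-\frac{\theta}{T-t}
\]
is positive at $(\bar q,\bar t)$. It is negative for large $|q|$, and for $t$ in a neighborhood of $0$ that does not depend on $\vep$. It therefore attains its maximum at a point $(q_0,t_0)$ near which $v$ is a supersolution. After a left translation, $q_0=0$. As $f$ is semiconvex and $v$ is semiconcave, both are differentiable at this point, and
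\[
Df(0)=D_qv(0,t_0),\qquad v_t(0,t_0)=-b,\quad\text{where $b=\theta/(T-t_0)^2>0$}.
\]

Step 2. Suppose that $\xi=\nabla_Hf(0)\neq0$. By the theorems of Aleksandrov and Jensen \cite[Appendix]{CIL}, there are points $(q_k,t_k)\to(0,t_0)$ at which $f$ and $v$ are twice differentiable and $D^2f\leq D_q^2v+o(1)$. These Hessians are bounded, and the first derivatives converge to those at $(0,t_0)$. Along a subsequence,
\[
\nabla_H^2f(q_k)\to A,\qquad\nabla_H^2v(q_k,t_k)\to B,\qquad A\leq B.
\]
The restriction of $f$ to a horizontal line has no strict local maximum. Thus $\nabla_H^2f(q_k)\geq0$ on $\nabla_Hf(q_k)^\perp$, and so $B\geq0$ on $\xi^\perp$. The supersolution property of $v$ gives $-b\geq\F(\xi,B)\geq0$, a contradiction.

Step 3. Suppose that $\nabla_Hf(0)=0$, so that $Df(0)$ vanishes on $V_1$. Let $z$ be the second layer coordinate that agrees with $Df(0)$ on $V_2$. Let $R_f(q)$ and $R_v(q,t-t_0)$ be the remainders in the first order Euclidean Taylor expansions of $f$ and $v$ at the point of contact.

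Semiconvexity, semiconcavity and the contact show that both remainders are $O(\rho^2)$ on the Euclidean ball of radius $\rho$. Being semiconvex or semiconcave, they are then Lipschitz on that ball with constant $O(\rho)$. For bounded $(q,t)$, the point $(\delta_rq,r^2t)$ has norm $O(r)$ and lies within $O(r^2)$ of $(rq_h,0)$. Consequently
\begin{align*}
r^{-2}\big(f(\delta_rq)-f(0)\big)&=z(q)+r^{-2}R_f(rq_h)+O(r),\\
r^{-2}\big(v(\delta_rq,t_0+r^2t)-v(0,t_0)\big)&=z(q)-bt+r^{-2}R_v(rq_h,0)+O(r).
\end{align*}
By the Arzel\`a--Ascoli theorem, along a sequence $r\to0$ these functions converge locally uniformly to
\[
z(q)+Q(q_h)\qquad\text{and}\qquad z(q)+\tilde Q(q_h)-bt,
\]
where $Q$ and $\tilde Q$ are continuous and $-C|x|^2\leq Q(x)\leq\tilde Q(x)\leq C|x|^2$. The first limit is h-quasiconvex and the second is a supersolution.

By Lemma \ref{lem blowup}, there is a unit vector $\nu$ such that $\tilde Q\geq0$ on the ball $\{|x-\nu|\leq1\}$. For $\gamma>0$, the function
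\[
\tilde Q(x)-\gamma(1-|x-\nu|^2)
\]
is nonnegative on the boundary of this ball, and negative at $x=s\nu$ for small $s>0$. Hence it has an interior local minimum. We can thus test the second limit from below with $z(q)+\gamma(1-|q_h-\nu|^2)-bt$, whose horizontal Hessian is $-2\gamma I$. This gives
\[
-b\geq2\gamma F(-1,\ldots,-1),
\]
which is false for small $\gamma$.
\end{proof}

\subsection{Preservation in arbitrary rank}
We now combine confinement with the maximum principle on lines.

\begin{proof}[Proof of Theorem \ref{thm main}(i)]
Fix $\vep>0$ and $T>0$, and set
\[
C_t=\coh\{u(\cdot,t)<-\vep\}.
\]
These sets are open, and Proposition \ref{prop hull} shows that $C_t\subset C_s$ for $t\geq s$. Let $f$ be the function of Lemma \ref{lem defining} for $\Omega=E_0$. The compact set $\{u(\cdot,0)\leq-\vep\}$ lies in $\{f\leq-c\}$ for some $c>0$. The latter is an h-convex compact subset of $E_0$, so it contains $C_0$. Therefore there is $\delta\in(0,\vep)$ such that
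\begin{equation}\label{induct}
u(\cdot,s)\leq-\delta\quad\text{in $C_s$}
\end{equation}
holds for $s=0$. Choose $\tau>0$ such that $|u(p,t)-u(p,t')|\leq\vep-\delta$ whenever $p\in\G$, $t,t'\in[0,T]$ and $|t-t'|\leq\tau$.

Suppose that \eqref{induct} holds for some $s<T$, and let $s<t\leq\min\{s+\tau,T\}$. Consider
\[
A=\{p\in C_s: u(p,t')\leq-\delta\text{ for all $t'\in[s,t]$}\}.
\]
This set contains $\{u(\cdot,t)<-\vep\}$, by the choice of $\tau$ and because $C_t\subset C_s$. It is also h-convex. Indeed, a horizontal segment $I$ with endpoints in $A$ lies in $C_s$. Hence $u\leq-\delta$ on the bottom and on the two sides of the rectangle $I\times[s,t]$, and by Theorem \ref{thm line} in the whole rectangle. It follows that $C_t\subset A$, so \eqref{induct} holds at time $t$. After finitely many steps we obtain $C_t\subset E_t$ for all $t\leq T$.

Any two points of $E_t$ lie in $\{u(\cdot,t)<-\vep\}$ for some $\vep>0$. Hence $E_t$ is h-convex. Applying Proposition \ref{prop hull} with $\Omega=E_s$, we get $E_t\subset E_s$ for $t\geq s$.

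Finally, let $u(\cdot,0)$ be h-quasiconvex. It tends to $K$ at both ends of each horizontal line, so $u(\cdot,0)\leq K$. Theorem \ref{thm line} on long rectangles then gives $u\leq K$ at all times. For $\mu<K$, the result just proved applies to $u-\mu$ and shows that $\{u(\cdot,t)<\mu\}$ is h-convex. The set $\{u(\cdot,t)<K\}$ is an increasing union of such sets. Thus $u(\cdot,t)$ is h-quasiconvex.
\end{proof}

\section{Loss of h-convexity}\label{sec:loss}

\subsection{Curvature flows in higher rank}
We only need to compare solutions with smooth barriers, which is possible directly from the definition.

\begin{lem}[Smooth barriers]\label{lem smooth}
Let $\{E_t\}$ be an $F$-flow and $c\in\R$. Let $\psi$ be smooth in $\G\times[0,t_0]$ and independent of $p$ outside a compact set $W\subset\G$.
\begin{enumerate}
\item[(a)] Suppose that $\psi_t>\F^*[\psi]$, that $\psi>c$ outside $W$, and that $\{\psi(\cdot,0)\leq c\}\subset E_0$. Then $\{\psi(\cdot,t_0)\leq c\}\subset E_{t_0}$.
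\item[(b)] Suppose that $\psi_t<\F_*[\psi]$, that $\psi<c$ outside $W$, and that $E_0\subset\{\psi(\cdot,0)<c\}$. Then $E_{t_0}\subset\{\psi(\cdot,t_0)<c\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u$ be the solution that defines the flow, restricted to $t\leq t_0$. If $\theta$ is smooth with $\theta'>0$, then $\theta(\psi)$ satisfies the same strict differential inequality as $\psi$. By Definition \ref{def sol}, an ordering between $u$ and $\theta(\psi)$ in the corresponding direction propagates from $t=0$ and the exterior of $W$ to all of $\G\times[0,t_0]$.

(a) By compactness, there is $\vep>0$ such that $u(\cdot,0)\leq-\vep$ on $\{\psi(\cdot,0)\leq c+\vep\}$ and $\psi\geq c+\vep$ outside $W$. Choose $\theta$ with
\[
\theta>-\vep\ \text{ in $\R$},\qquad\theta(c)<0,\qquad\theta(c+\vep)>\sup u.
\]
Then $u\leq\theta(\psi)$ at $t=0$ and outside $W$, and hence everywhere. This proves (a).

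(b) Given $\vep>0$, there is $\vep'>0$ such that $\psi(\cdot,0)\leq c-\vep'$ on $\{u(\cdot,0)\leq-\vep\}$ and $\psi\leq c-\vep'$ outside $W$. Choose $\theta$ with
\[
\theta<-\vep\ \text{ in $\R$},\qquad\theta(c)>-2\vep,\qquad\theta(c-\vep')<\inf u.
\]
As before, $\theta(\psi)\leq u$ everywhere. Thus $u(\cdot,t_0)>-2\vep$ on $\{\psi(\cdot,t_0)\geq c\}$, and we let $\vep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(ii)]
The assumption on $F$ forces $m\geq3$. Let $k\in\{1,\ldots,m-2\}$ be the least integer such that
\[
b_0:=F(0,\ldots,0,\underbrace{1,\ldots,1}_{k})>0.
\]
The horizontal Hessian of $|p|^2$ equals $2I$ at the origin. Hence we can fix $r>0$ such that it is at least $I$ along every horizontal segment with endpoints in $B_{3r}$. Indeed, such a segment has the form $p\cdot sa$ with $0\leq s\leq1$ and $|a|\leq6r$, so it stays close to the origin.

Step 1. We construct a model. Since $\G$ is not abelian, it has a second layer coordinate $z\neq0$. Choose the basis so that $\omega(e_1,\cdot)=2\Lambda\la e_2,\cdot\ra$ with $\Lambda>0$. Multiplying $z$ by a constant, we can make $\Lambda$ as large as we wish. Define
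\[
f(p)=x_m+z(p)+\frac12\big(x_2^2+\dots+x_{k+1}^2\big).
\]
Its horizontal Hessian is the orthogonal projection onto the span of $e_2,\ldots,e_{k+1}$; note that $k+1<m$. On the horizontal line $s\mapsto se_1$, formula \eqref{bch} gives
\[
f(se_1)=0,\qquad\nabla_Hf(se_1)=e_m+\Lambda se_2.
\]
The vectors $e_1,e_3,\ldots,e_{m-1}$ and $e_2-\Lambda se_m$ form an orthogonal basis of $\nabla_Hf(se_1)^\perp$, in which the Hessian is diagonal. Therefore
\[
\F[f](se_1)=F\Big(0,\ldots,0,\frac1{1+\Lambda^2s^2},\underbrace{1,\ldots,1}_{k-1}\Big).
\]
This equals $b_0$ at $s=0$. By the minimality of $k$, it tends to $0$ as $\Lambda|s|\to\infty$. We fix $\Lambda$ so large that $\F[f](\pm re_1)<b_0/3$.

Step 2. We build barriers. Let $L=1+\sup_{B_{2r}}|f|$, and let $\zeta\in C_c^\infty(B_{2r})$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ near $\overline{B_r}$. Set
\[
\phi^\pm=\zeta f\pm(1-\zeta)L,
\]
so that $\phi^-\leq f\leq\phi^+$ in $B_{2r}$. The functions $\F^*[\phi^+]$ and $\F_*[\phi^-]$ are bounded. Near the points $0$ and $\pm re_1$ they coincide with the continuous function $\F[f]$. Hence there are smooth functions $b^\pm$, constant outside $B_{2r}$, such that
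\[
b^+>\F^*[\phi^+],\qquad b^-<\F_*[\phi^-],\qquad b^+(\pm re_1)<b_0/3,\qquad b^-(0)>2b_0/3.
\]
Put $\psi^\pm=\phi^\pm+tb^\pm$. By semicontinuity and compactness, for small $t_0>0$ we have
\[
\psi^+_t>\F^*[\psi^+]\quad\text{and}\quad\psi^-_t<\F_*[\psi^-]\quad\text{in $\G\times[0,t_0]$}.
\]
We also take $t_0$ so small that $\pm\psi^\pm>1/2$ outside $B_{2r}$ and $c:=b_0t_0/3<1/4$. Note that
\[
\psi^+(\pm re_1,t_0)<c,\qquad\psi^-(0,t_0)>2c.
\]
Now let $E_0$ be any bounded open set such that
\begin{equation}\label{sandwich}
B_{2r}\cap\{f\leq c\}\subset E_0\subset\{f<2c\}.
\end{equation}
We apply Lemma \ref{lem smooth} to $\psi^+$ at the level $c$ and to $\psi^-$ at the level $2c$. For every $F$-flow of $E_0$, it gives $\pm re_1\in E_{t_0}$ and $0\notin E_{t_0}$. Thus $E_{t_0}$ is not h-convex.

Step 3. We choose the initial set. Let $0<\vep<c/(4r^2)$ and
\[
E_0=\{\hat f<2c\},\qquad\hat f(p)=f(p)+\vep|p|^2+\chi(|p|^2).
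\]
Here $\chi$ is smooth, convex, nondecreasing and zero on $[0,4r^2]$. We take it so large that $E_0\subset B_{3r}$, which is possible because $f\geq-C|p|$. Then \eqref{sandwich} holds. By the choice of $r$, we have $\nabla_H^2\hat f\geq\vep I$ along every horizontal segment with endpoints in $E_0$. Hence $E_0$ is h-convex. Moreover, $\hat f$ is uniformly convex in exponential coordinates and $\hat f(0)=0<2c$. So $\partial E_0$ is smooth and uniformly convex.

If $\G$ has step two, we take $\chi=0$ instead. Then $E_0$ is an ellipsoid that satisfies \eqref{sandwich}. It is h-convex because horizontal lines are Euclidean lines in this case.
\end{proof}

\begin{rmk}
For \eqref{hmcf}, the definition in \cite{CC} is formally weaker than ours. Where $\nabla_H\varphi=0$, it allows any of the values $\operatorname{tr}A-\la A\nu,\nu\ra$ with $|\nu|\leq1$, where $A=\nabla_H^2\varphi$. Theorem \ref{thm sturm} and the nonabelian cases of Corollary \ref{cor hmcf} hold for that definition too. If $m=2$, the proof of Lemma \ref{lem barrier} gives $\nabla_H^2\psi\leq C\delta I$ at the zeros of $\nabla_H\psi$, so all these values are at most $2C\delta$. In the proof above, it suffices to enlarge $|b^\pm|$ away from the points $0$ and $\pm re_1$.
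\end{rmk}

\subsection{The left invariant inclusion principle}
We finally work in $\H$, with the conventions of \cite{KLZ}:
\[
X_1=\partial_x-\frac y2\partial_z,\qquad X_2=\partial_y+\frac x2\partial_z,\qquad d_H(p,q)=|p^{-1}\cdot q|_G,
\]
where $|(x,y,z)|_G=((x^2+y^2)^2+16z^2)^{1/4}$.

\begin{proof}[Proof of Proposition \ref{prop incl}]
Let $p_\pm=(\pm1,0,0)$, and let $K_\pm$ be the closed $d_H$-balls of radius one centered at $p_\pm$. Take an open Euclidean ball $B$ containing both. The function $w=z+xy/2$ satisfies $X_1w=0$ and $X_2w=x$. Hence
\[
f=y+\frac{y^2}2-\vep xw+\vep^{3/2}x^2\qquad\text{has}\qquad\nabla_H^2f=\begin{pmatrix}2\vep^{3/2}&-3\vep x/2\\-3\vep x/2&1\end{pmatrix}.
\]
For small $\vep>0$ this matrix is positive definite in $B$. So $E=B\cap\{f<3/2\}$ is h-convex, and it does not contain the point $q=(0,1,0)$.

On $K_\pm$ we have $y+y^2/2\leq3/2$, with equality only at $p_\pm\cdot q=(\pm1,1,\pm1/2)$. At these two points $xw=1$. It follows that $f<3/2$ on $K_\pm$ when $\vep$ is small, and thus $K_\pm\subset E$. If $D$ is a small enough open neighborhood of $\{p_+,p_-\}$, then the $d_H$-distance between $D$ and $\H\setminus E$ is greater than one. On the other hand, $0\in\coh(D)$, $q\notin E=\coh(E)$ and $d_H(0,q)=1$.
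\end{proof}

\end{document}
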